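\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\cal O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\er}{\mathrm{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gal}{\text{Gal}}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\rec}{\text{rec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ra}{\rightarrow}

\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf
Remark \thesection.\arabic{theorem}} }{}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Galois module structure and the reconstruction of
wildly ramified extensions}
\author{Claude}
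\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $k$ be an algebraically closed field of characteristic
$p>2$, let $K=k((t))$, and let $L/K$ be a generic extension
with Galois group $G=(\Z/p\Z)^n$ and ramification break
$b>p^7$.  We prove that if $n\ge4b$ then the isomorphism
class of the $\OO_K[G]$-module $\OO_L$ determines $L/K$ up to
an automorphism of $K$.  For every $n\ge2$ the module
determines the extension in the same sense modulo characters
with break at most $b/p+p$, and this is nearly sharp for
$n=2$.  We also show that every finite Galois extension of $K$
is contained in one which is determined by its Galois module.
The results on elementary abelian extensions have analogs for
finite extensions of $\Q_p$ with ramification index at least
$2b+2$.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field with perfect
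residue field of characteristic $p$, and let $L/K$ be a finite
Galois extension with group $G$.  The valuation ring $\OO_L$
and its ideals are modules over $\OO_K[G]$.  If $L/K$ is tamely
ramified then $\OO_L$ is free, by Noether's theorem.  If $L/K$
is wildly ramified then $\OO_L$ is not free, and one would like
to have a list of invariants of $L/K$ from which its structure
can be read off.

The ramification breaks are not enough for this purpose.  Byott
and Elder \cite{new} asked which invariants are needed, and
introduced refined breaks for elementary abelian extensions.
In \cite{necessity} they showed that the refined break of a
$(\Z/p\Z)^2$-extension can sometimes be recovered from the
Galois module structure.  Keating \cite{keating} related this
break to the indices of inseparability of Fried \cite{fried}
and Heiermann \cite{heier}, and Elder and Keating \cite{EK}
computed refined breaks in characteristic $p$.  For extensions
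which are semistable \cite{bon} or have a Galois scaffold
\cite{BCE}, many questions about ideals do reduce to numerical
data.  Much less is known outside this class; see \cite{BLP}
for recent work in degree $p^2$.  The earlier result which
seems closest to ours is due to Garnek \cite{garnek}.  He
showed that for $p>2$ and $m\ge2$ the holomorphic differentials
on the curve $y_0^p-y_0=x^m$, $y_1^p-y_1=cx^m$, viewed as a
representation of $(\Z/p\Z)^2$, determine the constant $c$.

In this paper we show that in general the required list of
invariants amounts to the extension itself.  Let $p>2$, let
$K=k((t))$ with $k$ algebraically closed, and let $L/K$ be a
generic $(\Z/p\Z)^n$-extension with break $b>p^7$.  Let $L'/K$
be any extension with the same Galois group.  Our main result
(Theorem~\ref{torelli}) says that if $n\ge4b$ and
$\OO_L\cong\OO_{L'}$ as $\OO_K[G]$-modules, then there is a
$G$-equivariant isomorphism of {\em fields} $L\cong L'$.  Any
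one ideal may be used in place of $\OO_L$, and ``generic'' means
that an explicit matrix of Artin-Schreier coefficients has full
rank.  Thus an invariant which determines the module structure
must distinguish all the generic actions of $G$.  We also give
examples with $n$ of order $\log b$, and show that this order
of growth cannot be reduced.

A large part of the extension can be recovered when $n$ is
small as well.  For every $n\ge2$ the module determines $L/K$
up to an automorphism of $K$ and a twist by characters with
break at most $b/p+p$ (Theorem~\ref{rank2}).  For $n=2$, twists
by characters with break less than $b/p$ never change the
module.  In Theorem~\ref{cofinal} we show that every finite
Galois extension of $K$, with any group, lies in one which is
determined by its Galois module.  In Theorem~\ref{padic} we
treat finite extensions of $\Q_p$ with ramification index
$e\ge2b+2$; here the module determines the reciprocity map on
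units, up to an automorphism of $\OO_K/\M_K^{b+1}$.  Byott and
Elder posed their question over $\Z_p[G]$.  We work over
$\OO_K[G]$ throughout, and our proofs use this finer structure.

Our approach is to approximate the Artin-Schreier generators of
$L$ by elements of purely inseparable extensions of $K$.  In the
generic case these approximations can be inverted, so that
fractional powers of $t$ are approximated by linear forms in
the generators.  The multiplicative relations among the powers
of $t$ then give elements of $L$ with unexpectedly large
valuation.  An isomorphism of modules must respect these
elements, and this forces it to be nearly multiplicative.
\\[\medskipamount]
{\bf \large Notation}
\\[\smallskipamount]
$k=$ perfect field of characteristic $p>2$. \\
$K=k((t))$, except in Section~\ref{char0}. \\
$\Kbar=$ algebraic closure of $K$. \\
$K_r=k((t^{1/p^r}))=K^{1/p^r}$. \\
$v=$ valuation on $\Kbar$ such that $v(t)=1$. \\
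$\er(c)=$ an unspecified element of $\Kbar$ with valuation
$\ge c$. \\
$\OO_L,\M_L=$ valuation ring of $L$ and its maximal ideal. \\
$I_{\theta}(L)=\{y\in L:v(y)\ge\theta\}$ for real $\theta$;
thus $I_0(L)=\OO_L$. \\
$\wp(x)=x^p-x$. \\
$G=(\Z/p\Z)^n$, with basis $\sigma_1,\dots,\sigma_n$. \\
$b=$ positive integer not divisible by $p$. \\
$b_1=$ largest integer less than $b$ and not divisible by $p$;
thus $b-b_1\in\{1,2\}$. \\[\smallskipamount]
A $G$-extension is a Galois extension of $K$ together with an
identification of its Galois group with $G$, and similarly for
other groups.  Automorphisms of $K$ and isomorphisms between
its extensions are understood to be continuous and $k$-linear.

\section{Artin-Schreier generators and inseparable
approximation}

In this section we define the generic extensions, and construct
elements in them which approximate fractional powers of $t$.

Let $a=(a_1,\dots,a_n)\in K^n$ have entries which are linearly
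independent over $\F_p$ modulo $\wp(K)$.  Let
$L(a)=K(x_1,\dots,x_n)$, where $\wp(x_i)=a_i$.  This is a
$G$-extension, with $\sigma_i$ adding 1 to $x_i$ and fixing the
other generators.  Fix $\ell$ with $1\le\ell\le b$ and set
$J=\{j\in\Z:b-\ell<j\le b,\;p\nmid j\}$.  We consider $L=L(a)$
with
\begin{equation} \label{ai}
a_i=a_{i0}+\sum_{j\in J}a_{ij}t^{-j}\qquad(a_{ij}\in k).
\end{equation}
When $\ell=b$ these are all the $G$-extensions whose upper
ramification breaks are at most $b$.  The extension $L/K$ is
totally ramified with the single break $b$ if and only if
$a_{1b},\dots,a_{nb}$ are linearly independent over $\F_p$.
Define
\[V=K+Kx_1+\dots+Kx_n.\]
For $z\in V$ and $\sigma\in G$ we have $\sigma(z)-z\in K$ and
$z^p\in V$.

Let $R\ge1$ and set $\eps=b/p^{R+1}$.  Iterating the relation
$x_i=a_i^{1/p}+x_i^{1/p}$, as in Abhyankar's example
\cite{abh}, and using $v(x_i)\ge-b/p$, we get
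\begin{equation} \label{expand}
x_i=\sum_{r=1}^R\,\sum_{j\in J}a_{ij}^{1/p^r}t^{-j/p^r}
+\er(-\eps).
\end{equation}
For $1\le r\le R$ define
\[J_r=\{j\in J:j>b-p^r\},\qquad A_r=\{-j/p^r:j\in J_r\},\]
and set $A=A_1\cup\dots\cup A_R$.  We say that $a$ is
{\em $R$-generic} if the $|A|$ vectors
\[(a_{1j}^{1/p^r},\dots,a_{nj}^{1/p^r})\in k^n
\qquad(1\le r\le R,\;j\in J_r)\]
are linearly independent over $k$.

\begin{lemma} \label{open}
Suppose $n\ge|A|$.  Then there is a nonzero polynomial over
$\F_p$ in the $a_{ij}$ whose nonvanishing implies that $a$ is
$R$-generic and that $L(a)/K$ has the single break $b$.
\end{lemma}

\proof Form the $n\times|A|$ matrix whose columns are the
vectors above.  The $p^R$th power of each maximal minor is a
polynomial in the $a_{ij}$.  For $j\in J$ the integers $r$ such
that $j\in J_r$ are consecutive; let $n_j$ be their number.
Choose disjoint sets of $n_j$ rows.  In the rows attached to $j$
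put $a_i=c_it^{-j}$, with the $c_i\in\overline{k}$ linearly
independent over $\F_p$.  The corresponding minor is, up to
sign, a product of nonzero Moore determinants.  Hence it gives
a nonzero polynomial, which we multiply by the Moore
determinant of $a_{1b},\dots,a_{nb}$. \qed

\begin{lemma} \label{approx}
Suppose $a$ is $R$-generic.  Then for $\alpha\in A$ there is
$z_{\alpha}\in V$ such that $z_{\alpha}=t^{\alpha}+\er(-\eps)$.
Furthermore,
\[x_i=\sum_{\alpha\in A}c_{i\alpha}z_{\alpha}+u_i\]
with $c_{i\alpha}\in\OO_K$, $u_i\in V$, and $v(u_i)\ge-\eps$.
\end{lemma}

\proof The elements of $A$ are distinct modulo $\Z$, so the
$t^{\alpha}$ form a basis for a free $\OO_K$-module $B$.  The
double sum $\tilde{x}_i$ in (\ref{expand}) lies in $B$, and its
image in $B/tB$ is the $i$th row of the matrix in the preceding
proof.  By Nakayama's lemma the $\tilde{x}_i$ generate $B$.
Write $t^{\alpha}=\sum d_i\tilde{x}_i$ with $d_i\in\OO_K$ and
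set $z_{\alpha}=\sum d_ix_i$.  For the last statement write
$\tilde{x}_i=\sum c_{i\alpha}t^{\alpha}$. \qed \medskip

Suppose in addition that $1\le s\le R$ and $p^s\le\ell$.  Then
$\{0\}\cup A_1\cup\dots\cup A_s$ is a set of representatives
for $p^{-s}\Z/\Z$.  We define $z_{\alpha}$ for every
$\alpha\in p^{-s}\Z$ by the rules $z_0=1$ and
$z_{\alpha+1}=tz_{\alpha}$.  Let $y\mapsto[y]$ be the
$K$-linear map from $K_s$ to $V$ such that
$[t^{\alpha}]=z_{\alpha}$.  Since $\alpha<1-b/p^r$ for
$\alpha\in A_r$, we have
\begin{equation} \label{bracket}
[y]=y(1+\er(\Lambda_s))\quad\text{for $y\in K_s$, where }
\Lambda_s=\frac{b}{p^s}-\eps-1.
\end{equation}

\section{Isomorphisms of Galois modules} \label{isos}

Let $L=L(a)$, let $L'$ be any $G$-extension, and suppose that
$I_{\theta}(L)\cong I_{\theta}(L')$ as $\OO_K[G]$-modules for
some $\theta$.  Extend the isomorphism to a $K[G]$-linear map
$\ph:L\ra L'$.  In this section we show that in the generic
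case $\ph$ nearly preserves the valuations of elements which
generate small submodules of $L$.

Since $\ph$ maps $I_{\theta}(K)$ onto itself, $\ph(1)$ is a
unit of $\OO_K$.  Hence we may assume that $\ph(1)=1$.  We have
$\ph(t^hI_{\theta}(L))=t^hI_{\theta}(L')$ for $h\in\Z$, so
\begin{equation} \label{one}
|v(\ph(y))-v(y)|<1\qquad(y\in L^{\times}).
\end{equation}
For $z\in V$ and $\sigma\in G$ we have
$\sigma(\ph(z))-\ph(z)=\sigma(z)-z$.  It follows that the
elements $a_i'=\wp(\ph(x_i))$ lie in $K$, and that $L'=L(a')$.
Our goal is to compare $a'$ with $a$.

For a polynomial $F$ and a multi-index $I$ let $F^{[I]}$ be the
divided derivative, so that $F(X+U)=\sum_IF^{[I]}(X)U^I$.

\begin{lemma} \label{moments}
Let $y_1,\dots,y_d\in V$.  There are $m_I\in K$, with $m_0=1$
and $m_I=0$ for $|I|=1$, such that for every
$F\in K[X_1,\dots,X_d]$ we have
\[\ph(F(y_1,\dots,y_d))=F^*(\ph(y_1),\dots,\ph(y_d)),
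\quad\text{where }F^*=\sum_Im_IF^{[I]}.\]
In particular, for $y,y'\in V$ the elements
$m(y,y')=\ph(yy')-\ph(y)\ph(y')$ and $\ph(y^p)-\ph(y)^p$ lie
in $K$.
\end{lemma}

\proof Let $G$ act diagonally on $L\otimes_KL'$.  The elements
$U_i=y_i\otimes1-1\otimes\ph(y_i)$ are fixed by $G$.  The map
$y\otimes y'\mapsto\ph(y)y'$ is $L'$-linear and
$G$-equivariant, so it sends $U^I$ to an element $m_I$ of $K$.
Apply this map to the expansion of
$F(y_1\otimes1,\dots,y_d\otimes1)$ in powers of the $U_i$. \qed

\begin{prop} \label{coarse}
Suppose $a$ is $R$-generic, $1\le s\le R$, $p^s\le\ell$, and
$b>p^{s+2}$.  Then $\Lambda_s>5$, and for $y\in K_s$ we have
\[\ph([y])=y\left(1+\er((\Lambda_s-3)/p^s)\right).\]
In particular, $v(\ph(z_{\alpha}))=v(z_{\alpha})=\alpha$ for
every $\alpha\in p^{-s}\Z$.
\end{prop}

\proof Write $\Lambda=\Lambda_s$ and $\Phi(y)=\ph([y])$.  We
have $\Lambda>p(p-1)-1\ge5$, and hence
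$|v(\Phi(y))-v(y)|<1$ for $y\not=0$.  For $i=1,2,3$ let
$y_i=t^{\alpha_i}$ with $\alpha_i\in p^{-s}\Z$.  Set
$c=\alpha_1+\alpha_2+\alpha_3$ and $m_{ij}=m([y_i],[y_j])$.
By (\ref{bracket}) and (\ref{one}) we get
\begin{align*}
\ph([y_1][y_2])&=\Phi(y_1y_2)+\er(\alpha_1+\alpha_2+\Lambda-1)\\
\ph([y_1][y_2][y_3])&=\ph([y_1y_2][y_3])+\er(c+\Lambda-1).
\end{align*}
On the other hand, Lemma~\ref{moments} gives
\begin{align*}
\ph([y_1][y_2][y_3])&\in\ph([y_1][y_2])\Phi(y_3)
+m_{13}\Phi(y_2)+m_{23}\Phi(y_1)+K \\
\ph([y_1y_2][y_3])&\in\Phi(y_1y_2)\Phi(y_3)+K.
\end{align*}
Hence there is $f\in K$ such that
$\Phi(m_{13}y_2+m_{23}y_1+f)=\er(c+\Lambda-2)$.  It follows
that $v(m_{13}y_2+m_{23}y_1+f)\ge c+\Lambda-3$.

Since $p>2$, given $\alpha_1$ and $\alpha_3$ we can choose
$\alpha_2$ outside $\Z\cup(\alpha_1+\Z)$.  Then $m_{13}y_2$
cannot cancel against the other terms, so
$v(m_{13})\ge\alpha_1+\alpha_3+\Lambda-3$.  Therefore
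\begin{equation} \label{Phimult}
\Phi(y_1y_3)=\Phi(y_1)\Phi(y_3)
+\er(\alpha_1+\alpha_3+\Lambda-3).
\end{equation}
The error term has larger valuation than the left side.  Thus
$\alpha\mapsto v(\Phi(t^{\alpha}))-\alpha$ is additive.  This
function is also bounded, so it is zero.  Since $\Phi$ is the
identity on $K$, it now follows from (\ref{Phimult}) that
$\Phi(t^{\alpha})^{p^s}=t^{p^s\alpha}(1+\er(\Lambda-3))$.
Taking $p^s$th roots proves the proposition for $y=t^{\alpha}$,
and the general case follows by $K$-linearity. \qed

\begin{prop} \label{isom}
Suppose $a$ is $R$-generic, with $R\ge5$, $\ell\ge p^5$, and
$b>p^7$.  Let $y\in L^{\times}$ satisfy
$\dim_KK[G]y<p^2$.  Then $v(\ph(y))>v(y)-p^{-3}$.
\end{prop}

\proof Set $W=\ph(K[G]y)$.  The valuations of the nonzero
elements of $W$ represent fewer than $p^2$ classes modulo
$\Z$.  There are $p^2$ elements $\alpha\in p^{-5}\Z$ such that
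\[\theta\le\alpha+v(y)<\theta+p^{-3},\]
and these are distinct modulo $\Z$.  Choose one of them so that
$\alpha+v(\ph(y))$ is not the valuation of an element of $W$.

The map $u\mapsto\ph(z_{\alpha}u)-\ph(z_{\alpha})\ph(u)$ from
$L$ to $L'$ is $K[G]$-linear, because each $\sigma\in G$ adds
the same element of $K$ to $z_{\alpha}$ and to
$\ph(z_{\alpha})$.  Since $L$ is free of rank 1 over the
commutative ring $K[G]$, this map has the form
$u\mapsto\ph(fu)$ with $f\in K[G]$.  Hence
$\ph(z_{\alpha}y)\in\ph(z_{\alpha})\ph(y)+W$.  By
Proposition~\ref{coarse} and the choice of $\alpha$ we get
$v(\ph(z_{\alpha}y))\le\alpha+v(\ph(y))$.  Since
$z_{\alpha}y\in I_{\theta}(L)$, it follows that
$v(\ph(y))\ge\theta-\alpha>v(y)-p^{-3}$. \qed

\section{An automorphism of $K$}

In this section we show that $\ph$ agrees closely with a field
automorphism on those elements of $V$ which lie near $K_1$.
This needs only two elements of $V$, and so gives a result for
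every $n\ge2$.  We keep the notation of Section~\ref{isos}, but
do not assume that $a$ is $R$-generic.  Let $0<\delta\le1$ be
such that
\begin{equation} \label{delta}
v(\ph(y))\ge v(y)-\delta\quad\text{for all $y\in L$ with }
\dim_KK[G]y<p^2.
\end{equation}
By (\ref{one}) we may always take $\delta=1$.  Set
$\eta=\eps+\delta$ and $\lambda=b_1/p-\eta$.

\begin{prop} \label{gamma}
Assume $\lambda>4$.  Suppose there are $z,\tilde{z}\in V$ and
$Z,\tilde{Z}\in K_1$ such that
\[z=Z+\er(-\eps),\quad\tilde{z}=\tilde{Z}+\er(-\eps),\quad
v(Z)=-b/p,\quad v(\tilde{Z})=-b_1/p.\]
Then there is an automorphism $\gamma$ of $K$ with
$\gamma(t)=t(1+\er(\lambda))$ whose extensions to $\Kbar$ have
the following property.  If $y=z$, or if $y\in V$ satisfies
$y\in K_1+\er(-\eps)$ and $v(y)\ge-b_1/p$, then
$\ph(y)=\gamma(y)+\er(-\eta)$.
\end{prop}

\proof The element $z^p-Z^p$ of $V$ is $\er(-p\eps)$, and
$Z^p\in K$.  Hence by (\ref{delta}) and Lemma~\ref{moments} we
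have $\ph(z)^p\in K+\er(-p\eta)$.  The same holds for
$\tilde{z}$.  Thus there are $Z',\tilde{Z}'\in K_1$ such that
\[\ph(z)=Z'+\er(-\eta),\qquad
\ph(\tilde{z})=\tilde{Z}'+\er(-\eta).\]

Let ${\cal F}\subset K[X,Y]$ be the span of the $X^i$ and
$X^iY$ for $0\le i<p$.  For $F=\sum c_{ij}X^iY^j$ set
$w(F)=\min\{v(c_{ij})-ib/p-jb_1/p\}$.  Throughout the proof $P$
denotes an element of $K[X]$ of degree less than $p$.  Each
element of $K_1$ is uniquely of the form $P(Z)$, and
$v(P(Z))=v(P(z))=w(P)$.  Let $\kappa\in\{0,1\}$ be such that
\[|v(\ph(P(z)))-w(P)|\le\kappa\quad\text{for all }P\not=0.\]
We may take $\kappa=1$, and we will see below that we may then
take $\kappa=0$.

Let $F\in{\cal F}$ and write $F(Z,\tilde{Z})=P(Z)$.  Then
$w(P)\ge w(F)$, and hence
$F(z,\tilde{z})-P(z)=\er(w(F)+b_1/p-\eps)$.  The values at
$(z,\tilde{z})$ of the elements of ${\cal F}$ form a
$K[G]$-module of dimension at most $2p<p^2$.  Therefore
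\begin{equation} \label{FP}
\ph(F(z,\tilde{z}))=\ph(P(z))+\er(w(F)+\lambda).
\end{equation}
In particular, $v(\ph(F(z,\tilde{z})))\ge w(F)-\kappa$.  Apply
Lemma~\ref{moments} to $z,\tilde{z}$ and set
$S(F)=F^*(Z',\tilde{Z}')$.  Since $F\mapsto F^*$ commutes with
divided derivatives, Taylor's formula gives
\begin{align}
S(F)&=\sum_{i,j}\ph(F^{[i,j]}(z,\tilde{z}))\,
(Z'-\ph(z))^i(\tilde{Z}'-\ph(\tilde{z}))^j \nonumber \\
&=\ph(F(z,\tilde{z}))+\er(w(F)+\lambda-\kappa). \label{SF}
\end{align}
Define a $K$-linear map $T:K_1\ra K_1$ by $T(P(Z))=S(P)$.  Then
$T(1)=1$, $T(Z)=Z'$, and $|v(T(y))-v(y)|\le\kappa$ for
$y\not=0$.  Hence $T$ is bijective and $Z'\not\in K$.  By
(\ref{FP}) and (\ref{SF}) we have
\begin{equation} \label{ST}
S(F)=T(F(Z,\tilde{Z}))+\er(w(F)+\lambda-\kappa).
\end{equation}

Let $\partial,\partial'$ be the $K$-derivations of $K_1$ such
that $\partial Z=\partial'Z'=1$.  Then
$\partial'\circ T=T\circ\partial$.  Since
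$v(\partial y)\ge v(y)+b/p$, it follows that
$v(\partial'y)\ge v(y)+b/p-2\kappa$.  Set
$g=\partial\tilde{Z}$ and $g'=\partial'\tilde{Z}'$.  Since
$p\nmid b_1$ we have $v(g)=(b-b_1)/p$, so the valuations of
$1,g,\dots,g^{p-1}$ are distinct modulo $\Z$.  Let $y=P(Z)$ and
apply $\partial'$ to (\ref{ST}) with $F=YP(X)$.  Since
$w(F)+b/p=v(gy)$, the chain rule gives
\[g'T(y)+S(Y\,dP/dX)=T(gy)+T(\tilde{Z}\,\partial y)
+\er(v(gy)+\lambda-3\kappa).\]
Using (\ref{ST}) with $F=Y\,dP/dX$ we get
\begin{equation} \label{Tg}
T(gy)=g'T(y)+\er(v(gy)+\lambda-3\kappa).
\end{equation}

Take $\kappa=1$.  Since $\lambda>4$, equation (\ref{Tg})
implies $v(T(g^i))=iv(g')$ for all $i\ge0$.  This differs from
$iv(g)$ by at most 1, so $v(g')=v(g)$.  Hence $T$ preserves
valuations, and by (\ref{SF}) we may take $\kappa=0$.  Now
(\ref{Tg}) gives $T(g^iy)=T(g^i)T(y)(1+\er(\lambda))$.
Expanding $y'\in K_1$ in powers of $g$ we get
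\[T(y'y)=T(y')T(y)(1+\er(\lambda))\qquad(y,y'\in K_1).\]
Thus $T(Z^i)=(Z')^i(1+\er(\lambda))$ for $i\ge0$.  In
particular, $(Z')^p=Z^p(1+\er(\lambda))$.

Since $p\nmid b$ we can write $Z^p=ct_0^{-b}$, with
$c\in k^{\times}$ and $t_0$ a uniformizer for $K$.  Define
$\gamma$ by $\gamma(t_0)=t_0\cdot((Z')^p/Z^p)^{-1/b}$, taking
the root in $1+\M_K$.  Then
\begin{equation} \label{depth}
\gamma(f)=f(1+\er(\lambda))\;\text{ for }f\in K,\qquad
\gamma(f)=f+\er(\lambda+1)\;\text{ for }f\in\OO_K.
\end{equation}
Every extension of $\gamma$ to $\Kbar$ preserves $v$ and sends
$Z$ to $Z'$.  Hence $T(y)=\gamma(y)(1+\er(\lambda))$ for all
$y\in K_1$, and $\ph(z)=\gamma(z)+\er(-\eta)$.  Finally, let
$y\in V$ satisfy $y=P(Z)+\er(-\eps)$ and $v(y)\ge-b_1/p$.  Then
$w(P)+\lambda\ge-\eta$.  The element $y-P(z)$ is $\er(-\eps)$
and generates a $K[G]$-module of dimension at most $p+1$.
Therefore $\ph(y)$, $\ph(P(z))$, $T(P(Z))$, $\gamma(P(Z))$, and
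$\gamma(y)$ all agree up to $\er(-\eta)$. \qed

\begin{theorem} \label{rank2}
Let $n\ge2$ and $b>9p$, and let $L=L(a)$ be given by
(\ref{ai}) with $\ell=b$.  Assume that the vectors
$(a_{ib})_i$ and $(a_{ib_1})_i$ are linearly independent over
$k$.  Let $L'$ be a $G$-extension such that
$I_{\theta}(L)\cong I_{\theta}(L')$ as $\OO_K[G]$-modules for
some $\theta$.  Then there are $a'\in K^n$ and an automorphism
$\gamma$ of $K$ such that $L'=L(a')$ and
\[v(a_i'-\gamma(a_i))\ge-\frac{b}{p}-p\qquad(1\le i\le n).\]
\end{theorem}

\proof Take $R=1$ and $\delta=1$.  Then $\eta=b/p^2+1$, and
$\lambda>4$ since $b>9p$.  By (\ref{expand}) there are
$k$-linear combinations $z,\tilde{z}$ of the $x_i$ which
satisfy the hypotheses of Proposition~\ref{gamma}.  For each $i$
there is $c_i\in k$ such that $v(x_i-c_iz)\ge-b_1/p$.  Hence
$\ph(x_i)=\gamma(x_i)+\er(-\eta)$.  Applying $\wp$ gives the
theorem. \qed \medskip

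The next proposition shows that for $n=2$ the term $b/p$ in
Theorem~\ref{rank2} cannot be improved.  The proof uses the
truncated exponentiation of \cite{new}, with exponents in
$\Kbar$.

\begin{prop} \label{stable}
Let $n\ge2$, let $L(a)/K$ have the single break $b$, and let
$c\in K^n$ satisfy $v(c_i)>-b/p^{n-1}$ for all $i$.  Then there
is a $K[G]$-isomorphism from $L(a)$ to $L(a+c)$ which preserves
valuations.
\end{prop}

\proof Let $\wp(\xi_i)=c_i$; then $v(\xi_i)>-b/p^n$.  Map
$F(x)$ to $F(x+\xi)$, where $F\in K[X_1,\dots,X_n]$ has degree
less than $p$ in each variable.  This is a $K[G]$-isomorphism,
and by Newton's formula
\[F(x+\xi)=\sum_{0\le i_1,\dots,i_n<p}
\binom{\xi_1}{i_1}\cdots\binom{\xi_n}{i_n}\cdot
(\sigma_1-1)^{i_1}\cdots(\sigma_n-1)^{i_n}F(x).\]
Each $\sigma_i-1$ raises valuations on $L(a)$ by at least
$b/p^n$.  Hence every term other than $F(x)$ has valuation
greater than $v(F(x))$. \qed

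\section{Recovering the extension}

In this section we show that in the generic case $\ph$ agrees
closely with $\gamma$ on all the elements $z_{\alpha}$, and
deduce our main result.

\begin{theorem} \label{main}
Let $R\ge5$, $b>p^7$, and $p^5\le\ell\le b$.  Let $L=L(a)$,
where $a$ is $R$-generic.  Let $L'$ be a $G$-extension such
that $I_{\theta}(L)\cong I_{\theta}(L')$ as $\OO_K[G]$-modules
for some $\theta$.  Then there are $a'\in K^n$ and an
automorphism $\gamma$ of $K$ such that $L'=L(a')$ and
\[v(a_i'-\gamma(a_i))>-\frac{b}{p^R}-1\qquad(1\le i\le n).\]
If $b<p^{R-2}$ then in addition $a_i'-\gamma(a_i)\in\OO_K$ and
$v(\gamma(t)-t)>b/p$.
\end{theorem}

\proof By Proposition~\ref{isom} we may take $\delta=p^{-3}$ in
(\ref{delta}).  Each element of $L$ to which we apply
(\ref{delta}) below generates a $K[G]$-module of dimension at
most $6$.  Let $\gamma$ be given by Proposition~\ref{gamma} with
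$z=z_{-b/p}$ and $\tilde{z}=z_{-b_1/p}$, and extend $\gamma$ to
$\Kbar$.  Since $\lambda+1-b/p>-\eta$, it follows from
(\ref{depth}) that
\begin{equation} \label{lin}
f\gamma(t^{\alpha})=\gamma(ft^{\alpha})+\er(-\eta)
\qquad(f\in\OO_K,\;\alpha\in A).
\end{equation}
Set $\mu=\eta+(p-1)/p^2$.  Let $\nu=\eta$ if $\eta<p^{-2}$, and
let $\nu=\mu$ otherwise.  In both cases $\eta\le\nu\le p\eta$.
Furthermore, every element of $K_1$ which is $\er(-\mu)$ is
$\er(-\nu)$, since $\mu<1/p$ in the first case.  We claim that
\begin{equation} \label{claim}
\ph(z_{\alpha})=\gamma(t^{\alpha})+\er(-\nu)
\qquad(\alpha\in A_r)
\end{equation}
for $1\le r\le R$.  For $r=1$ this holds by
Proposition~\ref{gamma}, even with $\eta$ in place of $\nu$.
Using (\ref{depth}) we deduce that
\begin{equation} \label{beta}
\ph(z_{\beta})=\gamma(t^{\beta})+\er(\beta+b/p-1-\eta)
\qquad(\beta\in p^{-1}\Z).
\end{equation}

Let $r\ge2$ and assume the claim for $r-1$.  For
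$\alpha\in A_r$ we have $p\alpha=h+\alpha_0$, with
$\alpha_0\in A_{r-1}$ and $h$ a nonnegative integer.  The
element $z_{\alpha}^p-t^hz_{\alpha_0}$ of $V$ is
$\er(-p\eps)$.  Hence by (\ref{delta}), (\ref{lin}), and the
inductive hypothesis we get
$\ph(z_{\alpha}^p)=\gamma(t^{p\alpha})+\er(-p\eta)$.  Since
$\ph(z_{\alpha})^p-\ph(z_{\alpha}^p)\in K$, there is
$\tau_{\alpha}\in K_1$ such that
\begin{equation} \label{tau}
\ph(z_{\alpha})=\gamma(t^{\alpha})+\tau_{\alpha}+\er(-\eta).
\end{equation}
It suffices to show that $v(\tau_{\alpha})\ge-\mu$.  Write
$\alpha=-j/p^r$.  We consider three cases.

Suppose $r=2$.  Choose $j'$ such that $b-p<j'\le b$ and
$j'\equiv2j\pmod{p}$.  Set $\alpha'=-j'/p^2$ and
$\beta=2\alpha-\alpha'$.  Then $\alpha'\in A_2$,
$\beta\in p^{-1}\Z$, and $\beta\ge\alpha-(p-1)/p^2$.  By
Lemma~\ref{approx} and (\ref{bracket}) with $s=1$ we have
\[z_{\alpha}^2=t^{2\alpha}+\er(\alpha-\eps),\qquad
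z_{\beta}z_{\alpha'}=t^{2\alpha}+\er(\beta-\eps).\]
Hence $\ph(z_{\alpha}^2-z_{\beta}z_{\alpha'})=\er(\alpha-\mu)$.
By Proposition~\ref{coarse}, $\ph(z_{\alpha})$ and
$\ph(z_{\alpha'})$ have valuations $\alpha$ and $\alpha'$.
Therefore (\ref{beta}) and (\ref{tau}) give
\begin{align*}
\ph(z_{\alpha})^2&=(\gamma(t^{\alpha})+\tau_{\alpha})^2
+\er(\alpha-\eta) \\
\ph(z_{\beta})\ph(z_{\alpha'})&=
\gamma(t^{\beta})(\gamma(t^{\alpha'})+\tau_{\alpha'})
+\er(\beta-\eta).
\end{align*}
Using Lemma~\ref{moments} we get
$2\tau_{\alpha}\gamma(t^{\alpha})\in K_1+\er(\alpha-\mu)$.  If
$\tau_{\alpha}\not=0$ then the valuation of
$2\tau_{\alpha}\gamma(t^{\alpha})$ does not lie in $p^{-1}\Z$.
Hence $v(\tau_{\alpha})\ge-\mu$.

Suppose $r\ge3$ and $\alpha\ge\delta-\mu$.  Then
$v(z_{\alpha})\ge\delta-\mu$, so $\ph(z_{\alpha})$ and
$\gamma(t^{\alpha})$ are both $\er(-\mu)$.  Hence
$v(\tau_{\alpha})\ge-\mu$ by (\ref{tau}).

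Suppose $r\ge3$ and $\alpha<\delta-\mu$.  Set $j_1=j$.  Since
$J_r$ consists of the integers prime to $p$ in an interval of
length at least $p^3$, there is $j_2\in J_r$ with
$|j_2-j_1|\in\{4,5\}$.  There are also $j_3,j_4\in J_r$
strictly between $j_1$ and $j_2$ such that $j_3+j_4=j_1+j_2$.
Indeed, among three consecutive choices for $j_3$, at most two
make $p$ divide $j_3j_4$.  Set $\alpha_i=-j_i/p^r$,
$\tau_i=\tau_{\alpha_i}$, and $\alpha_*=\min_i\alpha_i$.  Since
$6\le p(p-1)$ we have
\[\alpha_i\le\alpha_*+5p^{-3}<6p^{-3}-\mu\le-\eta.\]
It follows that $v(z_{\alpha_i})=\alpha_i$ and
$z_{\alpha_1}z_{\alpha_2}-z_{\alpha_3}z_{\alpha_4}
=\er(\alpha_*-\eps)$.  Apply $\ph$, and use
Lemma~\ref{moments}, equation (\ref{tau}), and the bound
$v(\ph(z_{\alpha_i}))\ge\alpha_*-\delta$.  We get
\[\tau_1\gamma(t^{\alpha_2})+\tau_2\gamma(t^{\alpha_1})
-\tau_3\gamma(t^{\alpha_4})-\tau_4\gamma(t^{\alpha_3})
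\in K_1+\er(\alpha_*-\delta-\eta).\]
Since $p^{r-1}>5$, the numbers $0,\alpha_1,\dots,\alpha_4$ are
distinct modulo $p^{-1}\Z$, except that possibly
$\alpha_3=\alpha_4$.  In that event we combine the last two
terms.  There can then be no cancellation, so
\[v(\tau_1)\ge\alpha_*-\alpha_2-\delta-\eta
\ge-6p^{-3}-\eta\ge-\mu.\]
This proves (\ref{claim}).

It follows from (\ref{claim}), (\ref{lin}), and
Lemma~\ref{approx} that $\ph(x_i)=\gamma(x_i)+\er(-\nu)$.
Applying $\wp$ we get $v(a_i'-\gamma(a_i))\ge-p\nu$.  Since
$p\nu\le p\mu<b/p^R+1$, this proves the first statement.  If
$b<p^{R-2}$ then $\eta<2p^{-3}<p^{-2}$.  Hence $p\nu=p\eta<1$,
so the element $a_i'-\gamma(a_i)$ of $K$ lies in $\OO_K$.  In
this case we also have $\lambda+1>b/p$. \qed

\begin{theorem} \label{torelli}
Let $k$ be algebraically closed, let $b>p^7$, and set
$R=\lfloor\log_pb\rfloor+3$.  Let $p^5\le\ell\le b$ and let
$L=L(a)$, where $a$ is $R$-generic.  Let $L'$ be a
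$G$-extension such that $I_{\theta}(L)\cong I_{\theta}(L')$ as
$\OO_K[G]$-modules for some $\theta$.  Then there is a
$G$-equivariant isomorphism of fields $L\ra L'$, whose
restriction $\gamma$ to $K$ satisfies $v(\gamma(t)-t)>b/p$.

The hypothesis on $a$ holds on a dense Zariski open set of
coefficients $a_{ij}$ in each of the following cases:
\begin{enumerate}
\item $\ell=b$ and $n\ge4b$.
\item $\ell=p^5$ and $n\ge p^5(\lfloor\log_pb\rfloor+3)$.
\end{enumerate}
\end{theorem}

\proof We have $b<p^{R-2}$ and $\OO_K=\wp(\OO_K)$.  Hence by
Theorem~\ref{main} we get $L'=L(\gamma(a))$.  We extend $\gamma$
to $L$ by mapping the generators of $L(a)$ to those of
$L(\gamma(a))$.  For the last statement we use
Lemma~\ref{open}.  If $\ell=p^5$ then $|A|\le p^5R$.  If
$\ell=b$ then $|J_1|+\dots+|J_{R-3}|<p^{R-3}\le b$, and each of
the remaining three sets $J_r$ has at most $b$ elements.  Hence
$|A|<4b$. \qed \medskip

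\begin{remark}
Let $L$ be as in Theorem~\ref{torelli}.  Then $L$ and $L'$ are
isomorphic as fields with $G$-action {\em if and only if} there
is a $G$-isomorphism $\OO_L\ra\OO_{L'}$ which is semilinear
with respect to some automorphism $\gamma_0$ of $K$.  To see
this, view $L'$ as an extension of $K$ through $\gamma_0$ and
apply the theorem.
\end{remark} \medskip

The second case of Theorem~\ref{torelli} has the smallest
possible order of growth for $n$, in the following sense.

\begin{prop} \label{log}
Let $k$ be algebraically closed, let $n>p$, and let
$b>p^{n-1}$.  Suppose $L=L(a)$ has the single break $b$ and
that $(a_{ib})_i$, $(a_{ib_1})_i$ are linearly independent.
Then there is a $G$-extension $L'$ such that
$I_{\theta}(L)\cong I_{\theta}(L')$ for every $\theta$, but $L$
and $L'$ are not isomorphic as fields with $G$-action.
\end{prop}

\proof By Proposition~\ref{stable}, the extensions
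$L'=L(a+ct^{-1})$ with $c\in k^n$ have the first property.  If
$L\cong L'$ then there is an automorphism $\gamma$ of $K$ such
that $\gamma(a)\equiv a+ct^{-1}\pmod{\wp(K)^n}$.  As $c$ varies
these $\gamma$ form a group.  The leading coefficient of
$\gamma(t)$ is a $b$th root of unity, so the $\gamma$ for which
it is 1 form a subgroup of finite index.

Let $\gamma(t)=t(1+ut^d+\cdots)$ belong to this subgroup, with
$u\not=0$, and suppose $d<b-p$.  Then $\gamma(a)-a$ has a pole
of order $b-d$.  By applying a linear form which kills
$(a_{ib})_i$ but not $(a_{ib_1})_i$ we see that the coefficient
of $t^{d-b_1}$ in $\gamma(a)-a$ is nonzero as well.  One of
$b-d$, $b_1-d$ is prime to $p$, and both exceed
$\max\{1,(b-d)/p\}$.  The corresponding term cannot be removed
modulo $\wp(K)^n$, a contradiction.  Hence $d\ge b-p$.  Since
$c$ depends only on $\gamma(t)$ modulo $t^{b+1}$, the $c$ such
that $L'\cong L$ lie in a subvariety of $k^n$ of dimension at
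most $p<n$. \qed

\section{Arbitrary Galois groups}

In this section we show that any finite Galois extension of $K$
can be recovered from a Galois module after an elementary
abelian extension has been adjoined.  The proof combines
Proposition~\ref{coarse} with two familiar ideas.  The
different becomes small after base change to $K_s$, as in
Tate's almost \'etale descent \cite{tate}, and a conjugating
element is found by counting orbits, as in Coleman's lemma
\cite{coleman}.

\begin{theorem} \label{cofinal}
Let $k$ be algebraically closed and let $M/K$ be a finite
Galois extension with group $H$.  Then there are $n$ and a
$G$-extension $L$, linearly disjoint from $M$, such that
$N=LM$ has the following property.  Let $N'$ be a
$(G\times H)$-extension such that $\OO_N\cong\OO_{N'}$ as
$\OO_K[G\times H]$-modules.  Then there is an $H$-equivariant
isomorphism of $K$-algebras $M\cong(N')^G$, and there is a
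$(G\times H)$-equivariant isomorphism of fields $N\cong N'$.
\end{theorem}

\proof Let $d$ be the valuation of the different of $M/K$, and
choose $s\ge1$ with $p^s>(d+1)|H|^2$.  Let $L$ be an extension
with a single break $b$ as in the first case of
Theorem~\ref{torelli}.  We take $b$ so large that $b$ exceeds
$p^{s+2}$ and the upper breaks of $M/K$, and
$(\Lambda_s-3)/p^s\ge d$.  By Hensel's lemma, an automorphism of
$K$ which is close enough to the identity has a unique
extension to an automorphism of $M$ close to the identity.  By
uniqueness this extension commutes with $H$.  We take $b$ large
enough that this applies whenever $v(\gamma(t)-t)>b/p$.

Let $\ph:N\ra N'$ be the given isomorphism, normalized so that
$\ph(1)=1$.  It maps $L$ onto $L'=(N')^H$ and $M$ onto
$M'=(N')^G$.  Theorem~\ref{torelli} gives an equivariant field
isomorphism $L\ra L'$ whose restriction to $K$ extends
equivariantly to $M$.  Since $N=L\otimes_KM$, it suffices to
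prove the statement about $M$.

Let $\psi:MK_s\ra M'K_s$ be the $K_s$-linear extension of
$\ph|_M$, and let $\{U_i\}$ be an $\OO_K$-basis for $\OO_M$.
Every $Y\in\OO_{MK_s}$ has the form $\sum y_iU_i$ with
$y_i\in K_s$ and $v(y_i)\ge-d$.  By (\ref{bracket}) we have
$\sum[y_i]U_i\in\OO_N$.  The elements
$\ph([y_i]U_i)-\ph([y_i])\ph(U_i)$ are fixed by $G$, and
$\ph([y_i])=y_i+\er(0)$ by Proposition~\ref{coarse}.  Hence
$\psi(Y)\in M'+\er(0)$.  The same holds for
$t^{1/p^s}\psi(Y)=\psi(t^{1/p^s}Y)$.  Since $p^{-s}$ is not the
valuation of an element of $M'$, it follows that
$v(\psi(Y))\ge-p^{-s}$.

There are unique $c_h\in MM'$ such that
$\ph(U)=\sum_{h\in H}c_hh(U)$ for $U\in M$.  If $\{Y_i\}$ is a
basis for $\OO_{MK_s}$ over $\OO_{K_s}$ with trace dual
$\{Y_i^*\}$, then $c_h=\sum_ih(Y_i^*)\psi(Y_i)$.  Since
$MK_s=M^{1/p^s}$, the different of $MK_s/K_s$ has valuation
$d/p^s$.  Therefore
\[v(c_h)\ge-(d+1)/p^s>-1/|H|^2.\]
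Since $[MM':K]\le|H|^2$ we get $v(c_h)\ge0$.  Hence $\ph$ does
not decrease valuations on $M$.  Since $\ph(\OO_M)=\OO_{M'}$,
comparing lengths shows that $\ph(\M_M^i)=\M_{M'}^i$ for
$i\ge0$.  Thus $H$ acts on $\M_M/\M_M^2$ and on
$\M_{M'}/\M_{M'}^2$ by the same character $\omega$.  The kernel
of $\omega$ is the Sylow $p$-subgroup $Q$ of $H$.

Let $\Gamma$ be the absolute Galois group of $K$, let
$\Gamma_1$ be its wild inertia subgroup, and let
$\rho,\rho':\Gamma\ra H$ correspond to $M,M'$.  We need to show
that $\rho$ and $\rho'$ are conjugate.  Since $\ph$ is
$H$-equivariant we have
$\tau(c_h)=c_{\rho(\tau)h\rho'(\tau)^{-1}}$ for
$\tau\in\Gamma$.  Hence the residue of $c_h$ is constant on the
orbits of the action $h\mapsto\rho(\tau)h\rho'(\tau)^{-1}$.
Since $\sum c_h=1$, the pro-$p$ group $\Gamma_1$ has a fixed
point.  After conjugating $\rho'$ we may therefore assume that
$\rho=\rho'$ on $\Gamma_1$.  Uniformizers for $M$ and $M'$ have
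the same valuation, so $\omega\circ\rho=\omega\circ\rho'$.
Hence $\rho'(\tau)\rho(\tau)^{-1}$ lies in $Q$.  It also
centralizes $Q=\rho(\Gamma_1)$.  These elements form a cocycle
of $\Gamma/\Gamma_1$ with values in the center of $Q$.  Since
$\Gamma/\Gamma_1$ has order prime to $p$ this cocycle is a
coboundary, so $\rho'$ is conjugate to $\rho$. \qed

\section{Local fields of characteristic 0} \label{char0}

Let $K$ be a finite extension of $\Q_p$ with residue field
$k=\F_q$ and absolute ramification index $e\ge2b+2$.  In this
section we transfer our results on $G$-extensions to $K$.  We
normalize $v$ so that $v(K^{\times})=\Z$, set
$K^{\flat}=k((t))$, and fix an isomorphism
$\OO_K/p\OO_K\cong k[t]/(t^e)$.

Let $L/K$ be a totally ramified $G$-extension whose upper
breaks are at most $b$.  Class field theory gives a
homomorphism
\[\rec_L:(\OO_K/\M_K^{b+1})^{\times}\ra G.\]
Deligne \cite{deligne} attaches to $L/K$ a totally ramified
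$G$-extension $L^{\flat}/K^{\flat}$ with the same breaks, such
that $\rec_{L^{\flat}}=\rec_L$.  It is defined by an Eisenstein
polynomial $f^{\flat}$ which agrees modulo $t^e$ with the
minimum polynomial $f$ of a uniformizer $\pi_L$ for $L$.  Thus
$\OO_L/p\OO_L\cong\OO_{L^{\flat}}/t^e\OO_{L^{\flat}}$.  The
different of $L/K$ has valuation less than $b+1\le e/2$.  Hence
by Hensel's lemma $\sigma(\pi_L)$ corresponds modulo $t^{b+1}$
to a unique root of $f^{\flat}$, and this defines the action of
$\sigma\in G$ on $L^{\flat}$.  In particular, there is a
$G$-equivariant isomorphism of $\OO_K/\M_K^{b+1}$-algebras
\begin{equation} \label{trunc}
\OO_L/\M_K^{b+1}\OO_L\cong
\OO_{L^{\flat}}/t^{b+1}\OO_{L^{\flat}}.
\end{equation}
The second half of the following proof is a form of Maranda's
lifting argument \cite{maranda}.

\begin{lemma} \label{transfer}
Let $L/K$ be as above and let $L'$ be a $G$-extension such that
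$\OO_L\cong\OO_{L'}$ as $\OO_K[G]$-modules.  Then $L'/K$ is
totally ramified with upper breaks at most $b$, and
$\OO_{L^{\flat}}\cong\OO_{L'^{\flat}}$ as
$\OO_{K^{\flat}}[G]$-modules.
\end{lemma}

\proof Let $F\subset L$ and $F'\subset L'$ be the fixed fields
of a subgroup of index $p$.  Then $\OO_F\cong\OO_{F'}$, so
these rings have the same image under the trace.  For a cyclic
extension of degree $p$ with break $c$ this image is
$\M_K^{c-\lfloor c/p\rfloor}$ (see \cite[V, \S3]{serre}), and
for an unramified extension it is $\OO_K$.  Hence if $F/K$ has
break $c$ then $F'/K$ is ramified, and its break is either $c$,
or else $c+1$ with $p\mid c+1$.  The only possible break which
is divisible by $p$ is $pe/(p-1)>b+1$.  Therefore the breaks are
equal, which proves the first statement.

By (\ref{trunc}) there is an $\OO_{K^{\flat}}$-linear
isomorphism $\ph_0:\OO_{L^{\flat}}\ra\OO_{L'^{\flat}}$ which
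commutes with $G$ modulo $t^{b+1}$.  By the bound on the
different there is $y\in L'^{\flat}$ such that $\Tr(y)=1$ and
$v(y)\ge-b$.  The map
$\sum_{\sigma\in G}\sigma(y)\cdot\sigma\ph_0\sigma^{-1}$ is
$G$-equivariant and congruent to $\ph_0$ modulo $t$.  Hence it
is an isomorphism from $\OO_{L^{\flat}}$ onto
$\OO_{L'^{\flat}}$. \qed

\begin{theorem} \label{padic}
Let $p>2$ and let $K$ be a finite extension of $\Q_p$ with
$e\ge2b+2$.  Let $L/K$ be a totally ramified $G$-extension with
upper breaks at most $b$, and write $L^{\flat}=L(a)$ with $a$
as in (\ref{ai}).  Let $L'$ be a $G$-extension such that
$\OO_L\cong\OO_{L'}$ as $\OO_K[G]$-modules.
\begin{enumerate}
\item If $a$ satisfies the hypotheses of Theorem~\ref{main}
with $b<p^{R-2}$, then there is a $k$-algebra automorphism
$\gamma$ of $\OO_K/\M_K^{b+1}$ such that
$\rec_{L'}\circ\gamma=\rec_L$.
\item If $a$ satisfies the hypotheses of Theorem~\ref{rank2},
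then there is such a $\gamma$ for which this identity holds on
the units $u$ with $v(u-1)>b/p+p$.
\end{enumerate}
\end{theorem}

\proof By Lemma~\ref{transfer} we may apply Theorem~\ref{main}
or Theorem~\ref{rank2} to $L^{\flat}$ and $L'^{\flat}=L(a')$.
By functoriality we have
$\rec_{L(\gamma(a))}\circ\gamma=\rec_{L(a)}$.  If
$v(a_i'-\gamma(a_i))\ge-c$ with $c\ge0$, then the
Artin-Schreier character of $a_i'-\gamma(a_i)$ is trivial on
the units $u$ with $v(u-1)>c$.  If $c=0$ it is trivial on all
units.  Both statements follow. \qed \medskip

\begin{remark}
Fix $b>p^7$ and $n\ge4b$, and let $q\ra\infty$.  The number of
totally ramified $G$-extensions of $K$ with the single break
$b$ is asymptotic to $p^nq^{n(b-\lfloor b/p\rfloor)}$.  By
Lemma~\ref{open} the proportion of these to which the first
part of Theorem~\ref{padic} applies tends to 1.  Each such
extension shares its Galois module with at most $p^nq^b$
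others.  In contrast, the number of possible values for the
indices of inseparability is bounded in terms of $p$, $n$,
and $b$.
\end{remark} \medskip

\begin{remark}
For $\ell=b$ we have not determined where, between about
$\log_pb$ and $4b$, the rank becomes large enough for the
generic extension to be recovered.  We have also not determined
which automorphisms $\gamma$ leave the module unchanged.  The
cases $p=2$ and $e<2b+2$ remain open, as does the corresponding
problem for $\Z_p[G]$-modules.
\end{remark}

\end{document}
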